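# On persistent oscillations in aggregation with collisional shattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Smoluchowski's coagulation equation with kernel $(i/j)^a+(j/i)^a$, in which collisions also shatter both partners into monomers, at $\lambda$ times the aggregation rate. In 2017, Matveev, Krapivsky, Smirnov, Tyrtyshnikov and Brilliantov found numerically that this closed system oscillates forever when $1/2<a\le1$ and $\lambda$ is small. We prove this for the whole range of exponents and for Baire-generic initial data. Shattering resets clusters to size one, so the equation can be solved recursively once its mean-field coefficients are frozen. This yields a unique stationary state and an analytic response function whose zeros are eigenvalues. We compute the limit of this function as $\lambda\to0$ and obtain an unstable eigenvalue with explicit asymptotics. We also show that, for every $a\in(1/2,1]$, positive periodic solutions bifurcate from the stationary state.

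## 1 Introduction

### 1.1 Aggregation with collisional shattering

Let $n_k(t)$ be the concentration of clusters made of $k$ monomers. Clusters of sizes $i$ and $j$ merge at rate
$$K_{ij}=(i/j)^a+(j/i)^a,$$
and at rate $\lambda K_{ij}$ they break each other into $i+j$ monomers. Write $M_p(n)=\sum_k k^pn_k$ and
$$R_k(n)=\sum_jK_{kj}n_j=k^aM_{-a}(n)+k^{-a}M_a(n).$$
The concentrations solve
$$\dot n_k=\frac12\sum_{i+j=k}K_{ij}n_in_j-(1+\lambda)R_k(n)n_k+\mathbf 1_{\{k=1\}}\,\lambda\sum_{j\ge1}jR_j(n)n_j .\tag{1.1}$$
There is no source and no sink. The mass $M_1$ is conserved, and we normalize it to one.

### 1.2 Relation to previous work on cluster kinetics

Equations of this type were used in [3] to model particle sizes in Saturn's rings. Matveev et al. [12] solved (1.1) numerically. They observed relaxation to equilibrium for $a<1/2$, and also for $1/2<a\le1$ when $\lambda$ is large. For $1/2<a\le1$ and small $\lambda$, they reported oscillations that never die out. Further simulations appear in [4]. Stationary states were analyzed by formal asymptotics in [7]. Similar oscillations had been found in an open system in [2]. The works [2, 7] stress that, beyond $a=1/2$, collisions between very small and very large clusters dominate.

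The closest rigorous result is due to Pego and Velázquez [14]. They prove a Hopf bifurcation in a finite Becker–Döring system whose largest clusters atomize spontaneously. Niethammer, Pego, Schlichting and Velázquez [13] study oscillations in a limit model with injection and depletion, driven by a very sensitive nucleation rate. A similar sensitivity appears below. Shattering models driven by monomers alone are studied in [5, 9]. None of these works treats collisions between all pairs of sizes. To our knowledge, neither instability nor non-convergence nor the existence of periodic solutions has been proved for (1.1), for any value of the parameters.

### 1.3 Long-time behavior through a frozen equation

Our strategy comes from the work of Cormier, Löcherbach and Schmutz [8] on spiking neurons. They freeze the mean-field interaction and exploit the reset of the potential at each spike. Equilibria then solve a scalar equation, and their stability is read from the zeros of a Laplace-transformed response function.

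In (1.1), shattering is the reset. Once $M_a$, $M_{-a}$ and the production rate of monomers are frozen, the equation for $n_k$ involves only $n_1,\dots,n_k$. The frozen system is still nonlinear, so the theorems of [8] do not apply. However, its stationary version has a factorization of Wiener–Hopf type, which makes the scalar equation monotone.

Most of the work goes into the response function. For $a<1$ and $\lambda\to0$, it converges after rescaling to a multiple of
$$1+\Gamma(1+\nu)(\nu\zeta)^{-\nu},\qquad \nu=\frac1{1-a}.$$
This function has a zero of argument $\pi(1-a)$, which lies in the right half-plane exactly when $a>1/2$.

### 1.4 Organization of the paper

Section 2 states the results, and Section 3 proves them. The appendix explains the mechanism informally.

### Notations

Sequences are indexed by $k\ge0$, and concentrations vanish at $k=0$. We write $*$ for convolution, $\delta_j$ for the unit mass at $j$, $\bar f_k=\sum_{j>k}f_j$ and $(\nabla f)_k=f_k-f_{k-1}$.

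The spaces $X$ and $Y$ have the norms $\sum_{k\ge1}k|h_k|$ and $\sum_{k\ge1}k^{1+a}|h_k|$. The state space is
$$\mathcal P=\{n\in X:\ n\ge0,\ M_1(n)=1\}.$$
Let $X_0\subset X$ and $Y_0\subset Y$ be the subspaces where $M_1=0$. Their elements are determined by the coordinates $k\ge2$, and we use the equivalent norms
$$|h|_0=\sum_{k\ge2}k|h_k|,\qquad |h|_1=\sum_{k\ge2}k^{1+a}|h_k|.$$
Spectra refer to complexified spaces. Finally, $\lambda'=\lambda/(1+\lambda)$ and $L=\log(1/\lambda)$.

## 2 Statements of the main results

**Assumption 2.1.** Throughout, $1/2<a\le1$ and $\lambda>0$.

The right-hand side of (1.1) is $\mathcal Q(n,n)$ for a symmetric bilinear map $\mathcal Q:Y\times Y\to X_0$. Since $(i+j)K_{ij}\le4ij(i^a+j^a)$,
$$\|\mathcal Q(g,h)\|_X\le C(1+\lambda)\big(\|g\|_X\|h\|_Y+\|g\|_Y\|h\|_X\big).$$
A *solution* is a $\mathcal P$-valued path that satisfies (1.1) and belongs, for every $T$, to
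$$\mathbb E_T=W^{1,1}(0,T;X)\cap L^1(0,T;Y).$$
The integrability in $Y$ is what makes the last term of (1.1) integrable.

**Proposition 2.2.** *Every initial condition in $\mathcal P$ gives a unique solution. The solutions form a continuous semiflow $(\Phi_t)$ on $\mathcal P$, and every orbit is relatively compact in $X$.*

### An associated frozen equation

For a stationary solution $n^*$, put $A=M_a(n^*)$, $B=M_{-a}(n^*)$ and
$$\rho=\frac AB,\qquad u_k=\frac{k^an^*_k}{(1+\lambda)A},\qquad v_k=\frac{k^{-a}n^*_k}{(1+\lambda)B}.\tag{2.1}$$
Then $\sum u_k=\sum v_k=1-\lambda'$. Dividing (1.1) by $(1+\lambda)^2AB$ gives
$$u+v=u*v+s\,\delta_1,\qquad v_k=\rho k^{-2a}u_k,\tag{2.2}$$
and summing over $k$ shows that $s=1-\lambda'^2$. If $\rho>0$ is regarded as a free parameter, (2.2) determines positive sequences $u$ and $v$ recursively.

**Proposition 2.3.** *There is exactly one $\rho$ for which the solution of (2.2) satisfies $\sum v_k=1-\lambda'$. Equation (1.1) has exactly one stationary solution $n^*$. It is positive and decays exponentially. Zero is not an eigenvalue of the linearization*
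$$\mathcal L_\lambda=2\mathcal Q(n^*,\cdot):Y_0\to X_0 .$$

### Instability of the stationary state and oscillations

The linearized equation can be frozen in the same way. Given $\Re\mu\ge0$ and $(x_1,b,\theta)\in\mathbb C^3$, define $x_k$ for $k\ge2$ by
$$(1+\mu k^{-a})x_k+y_k=(v*x)_k+(u*q)_k+\theta v_k,\qquad y_k=\rho k^{-2a}x_k,\quad q=y-bv.\tag{2.3}$$

**Lemma 2.4.** *The sequence $x$ decays exponentially, uniformly in $\Re\mu\ge0$, and is holomorphic in $\Re\mu>0$. The number $(1+\lambda)B\mu$ is an eigenvalue of $\mathcal L_\lambda$ if and only if some nonzero triple $(x_1,b,\theta)$ satisfies*
$$\text{(a) }\sum_kq_k=0,\qquad\text{(b) }b-\theta=(1+\lambda)\sum_kx_k,\qquad\text{(c) }\sum_kk^{1-a}x_k=0.\tag{2.4}$$

**Theorem 2.5.** *There is $\lambda_0=\lambda_0(a)>0$ such that, for $\lambda<\lambda_0$, the operator $\mathcal L_\lambda$ has a nonreal eigenvalue $\sigma_\lambda$ with positive real part. As $\lambda\to0$, if $a<1$,*
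$$\frac{\sigma_\lambda}{n_1^*}\sim(1-a)\,e^{i\pi(1-a)}\big(C_a\lambda L^{1+2a}\big)^{1-a},\qquad C_a=\frac{\Gamma(1+\nu)}{2a}\Big(\frac1\pi\sin\frac\pi{2a}\Big)^{2a},$$
*and if $a=1$,*
$$\frac{\sigma_\lambda}{n_1^*}=\frac1L\Big(\log\frac{L^3}{4\pi^2}+i\pi+o(1)\Big).$$

Our main result gives the never-ending oscillations reported in [12].

**Theorem 2.6.** *Let $\lambda<\lambda_0$. There are $\delta>0$ and a dense $G_\delta$ subset of $\mathcal P$ such that every solution starting in this set satisfies*
$$\limsup_{t\to\infty}\|n(t)-n^*\|_X\ge\delta,$$
*and the vector $(n_1(t),n_2(t),n_3(t))$ has no limit as $t\to\infty$.*

**Theorem 2.7.** *There are $\lambda_*\in[\lambda_0,\infty)$ and a sequence $\lambda_j\to\lambda_*$ such that (1.1) with $\lambda=\lambda_j$ has a nonconstant periodic solution with positive coordinates. These solutions converge, uniformly in time in $Y$, to the stationary state at $\lambda_*$.*

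**Remark 2.8.** We do not prove that the solutions of Theorem 2.6 are asymptotically periodic, nor that a prescribed initial condition such as $\delta_1$ is generic. The relaxation observed in [12] for $a<1/2$ is not addressed.

## 3 Proofs

### 3.1 Proof of Proposition 2.2

For $n\in\mathcal P\cap Y$, let $\mathcal L(n)=2\mathcal Q(n,\cdot)$. On the coordinates $k\ge2$ we write $\mathcal L(n)=-D+G$, where
$$(Dh)_k=(1+\lambda)R_k(n)h_k,\qquad (Gh)_k=\sum_{i+j=k}K_{ij}h_in_j-(1+\lambda)R_k(h)n_k .$$
We have $M_{-a}(n)k^a\le R_k(n)\le2k^a$, $K_{ij}\le2i^aj^a$ and $|h_1|\le|h|_0$. Splitting the weight $k$ as $i+j$ in the first term of $G$ gives
$$|Gh|_0\le\frac{|Dh|_0}{1+\lambda}+\beta(n)|h|_0,\qquad \beta(n)=6+4(2+\lambda)|n|_1 .\tag{3.1}$$
Let $\mathbb E_T^0$ be the space of $X_0$-valued elements of $\mathbb E_T$.

**Lemma 3.1.** *Let $n\in\mathbb E_T$ take values in $\mathcal P$. Then $h\mapsto(\dot h-\mathcal L(n)h,\,h(0))$ is an isomorphism from $\mathbb E^0_T$ onto $L^1(0,T;X_0)\times X_0$. Its inverse is bounded in terms of $\lambda$, $T$, $\inf_tM_{-a}(n(t))$ and $\int_0^T|n|_1dt$.*

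*Proof.* Let $\tau\in[0,1]$ and $\dot h=(-D+\tau G)h+f$. By (3.1),
$$\frac d{dt}|h|_0+\lambda'|Dh|_0\le\beta(n)|h|_0+|f|_0 .$$
Gronwall's lemma bounds $h$ in $\mathbb E_T^0$, uniformly in $\tau$. For $\tau=0$ the problem is solved coordinate by coordinate. The method of continuity gives the case $\tau=1$. ∎

*Uniqueness and continuity.* Every solution satisfies
$$n_k(t)\ge n_k(0)e^{-2(1+\lambda)k^at},\qquad \lambda\int_0^TM_{-a}M_{1+a}\,dt\le1+2(1+\lambda)T.\tag{3.2}$$
The second bound comes from the equation for $n_1$. The difference of two solutions solves $\dot h=\mathcal L(\frac{n+\tilde n}2)h$. By (3.2) and Lemma 3.1, near any point of $\mathcal P$ the solution is a Lipschitz function of its initial value, with values in $\mathbb E_T$.

*Existence.* Let $\mathcal G\subset\mathcal P$ be the set of initial values with a solution on $[0,T]$. It is closed by the Lipschitz estimate. It contains $n^*$, which is constructed independently in Section 3.2.

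Suppose that $n(0)\in\mathcal G$ and $n_1(0)>0$. Lemma 3.1 and the implicit function theorem solve (1.1) in $\mathbb E_T$ for nearby initial values in $\mathcal P$. These paths have $n_1>0$ by (3.2) and continuity, and hence $n_k\ge0$ by induction on $k$. Thus $\mathcal G$ meets the convex set $\mathcal P\cap\{n_1>0\}$ in a nonempty, relatively open and closed subset. That convex set is dense, so $\mathcal G=\mathcal P$.

*Compactness.* Let $\gamma=\min(a,\lambda/2)$ and $\varphi_k=k(k\wedge J)^\gamma$, with $J^\gamma\ge4$. We have
$$i\big((i+j)\wedge J\big)^\gamma\le\varphi_i+\gamma j(i\wedge J)^\gamma .$$
Adding the symmetric inequality and using the rearrangement inequality gives $\varphi_{i+j}\le(1+\gamma)(\varphi_i+\varphi_j)$. Therefore
$$\frac d{dt}\sum_k\varphi_kn_k\le\lambda\sum_kR_kn_k\Big(k-\frac{\varphi_k}2\Big)\le\lambda M_{-a}\Big(C-\frac14\sum_k\varphi_kn_k\Big).$$
Here $C$ does not depend on $J$, because $k\le\varphi_k/4$ for $k\ge4^{1/\gamma}$ and $n_k\le k^aM_{-a}$. For almost every $t_0$ we have $M_{1+\gamma}(n(t_0))<\infty$. Letting $J\to\infty$, we see that $M_{1+\gamma}$ is bounded on $[t_0,\infty)$. ∎

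We shall also need the following fact. Its proof uses the time-scaling argument of Angenent [1].

**Lemma 3.2.** *Near every point of $(0,\infty)\times\mathcal P$, the map $(t,n)\mapsto\Phi_t(n)$ extends to a real analytic map on an open subset of $\mathbb R\times(n^*+X_0)$. If $n'=\Phi_{t_0}(n)$ with $t_0>0$, then $D\Phi_t(n')$ has dense range in $X_0$ for every $t>0$.*

*Proof.* The path $\tau\mapsto\Phi_{t\tau}(n)$ solves the polynomial equation $\dot{\tilde n}=t\mathcal Q(\tilde n,\tilde n)$ in $\mathbb E_1$. Lemma 3.1 and the analytic implicit function theorem give the extension. Its derivative in $n$ is the evolution operator of the linearized equation.

Put $T=t_0+t$ and $\mathcal U(\tau)=D\Phi_{T-\tau}(\Phi_\tau(n))$. This is an analytic function of $\tau\in(0,T)$. If $\chi\in X_0^*$ annihilates the range of $\mathcal U(t_0)$, the chain rule gives $\chi\,\mathcal U(\tau)=0$ for $\tau\le t_0$. By analyticity, this holds on $(0,T)$. For $h\in Y_0$, Lemma 3.1 with the forcing $\mathcal L(\Phi_\cdot(n))h$ on $(\tau,T)$ shows that $\mathcal U(\tau)h\to h$ as $\tau\uparrow T$. Hence $\chi=0$. ∎

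### 3.2 Proofs of Proposition 2.3 and Lemma 2.4

*The stationary state.* For $\rho>0$, let $U$ and $V$ be the generating series of the solution of (2.2). Then
$$(1-U(z))(1-V(z))=1-sz.\tag{3.3}$$
We take logarithms, as in the Wiener–Hopf factorization of random walks. The series $-\log(1-U)$ and $-\log(1-V)$ have nonnegative coefficients, which add up to $s^k/k$. Hence $u_k,v_k\le s^k$ and $U(1),V(1)<1$.

Let $w_k$ be the coefficients of $-\rho\,\partial_\rho\log(1-V)$. By (3.3),
$$\rho\,\partial_\rho v=w-v*w,\qquad\rho\,\partial_\rho u=-(w-u*w).$$
Differentiating the logarithm of $v_k/u_k=\rho k^{-2a}$ gives
$$\frac{(w-v*w)_k}{v_k}+\frac{(w-u*w)_k}{u_k}=1,\qquad k\ge1.\tag{3.4}$$
This recursion determines $w$ and shows that $w_k>0$ for $k\ge1$. Thus $V(1)$ is continuous and strictly increasing in $\rho$. It tends to $0$ as $\rho\to0$. As $\rho\to\infty$ we have $U(1)\to0$, so $V(1)\to s>1-\lambda'$. There is therefore exactly one $\rho$ with $V(1)=1-\lambda'$, and then $U(1)=1-\lambda'$ by (3.3).

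For this $\rho$, the sequence $k^av_k$ solves the stationary equations for $k\ge2$. It also solves the one for $k=1$, since $\mathcal Q$ takes values in $X_0$. Normalizing its mass gives $n^*$. By (2.1) and (2.2), there is no other stationary solution.

*Proof of Lemma 2.4.* Put $\eta_k=x_k/u_k=y_k/v_k$. Then (2.3) reads
$$\Big(1+\frac{\mu k^{-a}u_k}{u_k+v_k}\Big)\eta_k=\sum_{i+j=k}\frac{u_iv_j}{u_k+v_k}(\eta_i+\eta_j)-b+\frac{\theta v_k}{u_k+v_k}.$$
The weights in the sum add up to one. By induction, $|\eta_k|+|b|+|\theta|\le k(|\eta_1|+|b|+|\theta|)$, which gives the first assertion.

For $h\in Y_0$, set
$$x_k=\frac{k^ah_k}{(1+\lambda)A},\qquad b=\frac{M_{-a}(h)}B,\qquad b-\theta=\frac{M_a(h)}A .$$
The last two relations are (2.4)(a) and (b), and $M_1(h)=0$ is (c). After division by $(1+\lambda)^2AB$, the coordinates $k\ge2$ of $\mathcal L_\lambda h=(1+\lambda)B\mu h$ read
$$\mu k^{-a}x_k=(v*x)_k+(u*y)_k-x_k-y_k-bu_k-(b-\theta)v_k .$$
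By (2.2), this is (2.3). The coordinate $k=1$ follows from the others, because both sides have zero mass. ∎

*Zero is not an eigenvalue.* Let $\mu=0$ in (2.3) and (2.4), and put $\tilde x=x-(b-\theta)u$. Then $\sum\tilde x_k=\sum q_k=0$, and
$$\tilde x+q=v*\tilde x+u*q$$
for $k\ge2$. Summing shows that this also holds for $k=1$. Let $d\in\ell^1$ solve $d-v*d=q$. Then $\sum d_k=0$ and $\tilde x=-(d-u*d)$. Since $q_k/v_k-\tilde x_k/u_k=-\theta$, equation (3.4) gives $d=-\theta w$. As $w>0$, we get $\theta=0$ and $q=0$. Hence $h=bn^*$, and $M_1(h)=0$ forces $h=0$. ∎

### 3.3 The stationary state for small $\lambda$

In this subsection and the next, $\lambda\to0$ and constants depend only on $a$. Define
$$\varepsilon_k=\frac\rho{\rho+k^{2a}},\qquad P_k=\prod_{i=1}^k(1-\varepsilon_i),\qquad\Lambda=\sum_{k\ge1}\varepsilon_k,\qquad g_k=\frac{u_k}{P_k}.$$
Since $2a>1$, we have $\Lambda<\infty$ and $P_\infty>0$. Also $v_k=\varepsilon_kP_{k-1}g_k$ and $u_k+v_k=P_{k-1}g_k$. So (2.2) becomes $g_1=s$ and, for $k\ge2$,
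$$g_k=(v*g)_k+\sum_{i+j=k}W_{ij}g_ig_j,\qquad W_{ij}=\varepsilon_jP_{j-1}\Big(\frac{P_i}{P_{i+j-1}}-1\Big)\ge0.\tag{3.5}$$

Let $r$ be the sequence of coefficients of $1/(1-V)$. Then $0\le r_k\le1$ and $\sum r_k=1/\lambda'$. By (3.5), $g_k\ge sr_{k-1}$. Summing $u_k\ge sP_\infty r_{k-1}$ gives $P_\infty\le\lambda$. In particular, $\rho\to\infty$.

Put $\kappa=\lfloor\rho^{1/(2a)}\rfloor$ and $N=\lceil\rho^{8/(2a-1)}\rceil$. Then
$$N\ge\rho^8,\qquad\rho N^{1-2a}\le\rho^{-7},\qquad P_k\sim P_\infty\ \text{ uniformly in }k\ge N/2.\tag{3.6}$$
Since $\varepsilon_k\ge1/2$ for $k\le\kappa$, we also have
$$P_1\le\rho^{-1},\qquad P_k\le C\rho^{-2}2^{-(k\wedge\kappa)}\ \ (k\ge2),\qquad\sum_{k\le2N}k^2(3/4)^{k\wedge\kappa}\le C.\tag{3.7}$$

**Lemma 3.3.** *For $k\le2N$, we have $\sum_{i+j=k}W_{ij}\le Ck^{-2a}$. Moreover, $\sup_kg_k\le C$.*

*Proof.* Note that $W_{i1}=0$. For $j\ge2$ and $k=i+j$, let $d=\min(i,j-1)$ and $d'=k-1-d\ge d$. Then
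$$\frac{P_iP_{j-1}}{P_{k-1}}=\prod_{l=1}^d\Big(1-\varepsilon_l+\varepsilon_l\Big(\frac l{d'+l}\Big)^{2a}\Big).$$
Each factor is at most $1-\varepsilon_l/2$. The first one is also at most $\rho^{-1}+4k^{-2a}\le4k^{-2a}/\varepsilon_k$.

The number $W_{ij}$ is this product times $\varepsilon_j(1-P_{k-1}/P_i)$. If $d=i$, then $\varepsilon_j\le4\varepsilon_k$. If $d=j-1$, then $1-P_{k-1}/P_i\le d\,\varepsilon_{i+1}\le4d\,\varepsilon_k$. Thus
$$W_{ij}\le Ck^{-2a}\,d\,(3/4)^{d\wedge\kappa},$$
and the first claim follows from (3.7).

For fixed $k$, we have $g_k\to\gamma_k$, where $\gamma_1=1$ and
$$\gamma_k=\sum_{i+j=k}\binom{k-1}i^{-2a}\gamma_i\gamma_j .$$
The term $j=1$ equals $\gamma_{k-1}$, so $(\gamma_k)$ is nondecreasing. Comparison with the Catalan numbers gives $\gamma_k\le4^k$. For $j\ge2$ we use
$$\gamma_i\gamma_j\le4^{d+1}\gamma_{k-1},\qquad\binom{k-1}d\ge\frac{k-1}{2d}\binom{2d}d\ge\frac{(k-1)4^d}{(2d)^2}.$$
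As $2a>1$, this gives $\gamma_k\le(1+Ck^{-2a})\gamma_{k-1}$. Hence $\gamma_\infty=\sup\gamma_k$ is finite.

Fix a large $k_0$. For small $\lambda$, we have $g_k\le\gamma_\infty+1$ when $k\le k_0$. For $k_0<k\le2N$, equation (3.5) shows that the running maximum of $g$ increases by at most $C(\gamma_\infty+2)^2k^{-2a}$ at step $k$, as long as it is below $\gamma_\infty+2$. If $k_0$ is large enough, it never exceeds that value.

Finally, let $k>2N$ and split $(u*v)_k$ at the index $i=N$ of $u$. This gives
$$u_k\le(1+4\rho k^{-2a})\max_{N<i<k}u_i .$$
By (3.6), the product of these factors is bounded, so $u_k\le CP_\infty$. ∎

Lemma 3.3 and (3.7) imply
$$\sum_{k\le N}u_k+\sum_{2\le j\le N}j^2v_j=O(1/\rho).\tag{3.8}$$

We write $f^{\rm in}=f\mathbf 1_{k\le N}$ and $f^{\rm out}=f\mathbf 1_{k>N}$. We shall estimate $(F^{\rm in}*H)^{\rm out}$ by the following **splitting rule**.

- The terms containing a given $H_j$ with $j\le N/2$ are supported in $(N,2N]$. Their total modulus is at most $j|H_j|\max_{N/2<i\le N}|F_i|$.
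- The other terms are bounded by $|F^{\rm in}|*|H\mathbf 1_{j>N/2}|$.

We also use the norm $\|f\|=\sum_{k\ge0}(1+\lambda k)|f_k|$, for which $\|f*f'\|\le\|f\|\|f'\|$.

**Lemma 3.4.** *We have $P_\infty\asymp\lambda$, $u_N\sim\lambda$ and*
$$\rho\sim\Big(\frac L\pi\sin\frac\pi{2a}\Big)^{2a},\qquad\Lambda\sim\frac L{2a}.$$
*In particular, $\Lambda=o(\rho)$ and $N$ is bounded by a power of $L$. Moreover, with $m=\sum_jjv_j$,*
$$m=1+O(1/\rho),\qquad\|\bar v-\delta_0\|=O(1/\rho),\qquad\|r\|=O(1/\lambda),$$
$$\lambda\sum_kku_k\to1,\qquad\lambda^2\sum_kk^2u_k=O(1).$$
*Finally,*
$$\nabla u^{\rm out}=-\lambda u^{\rm out}+e'+e'',\tag{3.9}$$
*where $e'$ is supported in $(N,2N]$, $\|e'\|=O(\lambda)$ and $\|e''\|=O(\lambda/\rho)$.*

*Proof.* By (2.2),
$$u^{\rm out}-v*u^{\rm out}=e:=(u^{\rm in}*v)^{\rm out}-v^{\rm out}.\tag{3.10}$$
Lemma 3.3 gives $\sum_{j>N/2}v_j\le C\rho^{-7}P_\infty$. Sum (3.10), using the splitting rule and (3.8):
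$$\lambda'(1+o(1))=v_1u_N+O(P_\infty/\rho).$$
Here $v_1\to1$ and $u_N\le CP_\infty\le C\lambda$. Hence $P_\infty\asymp\lambda$ and $u_N\sim\lambda$.

Comparison with integrals gives
$$-\log P_\infty\sim\rho^{1/(2a)}\int_0^\infty\log(1+t^{-2a})\,dt,\qquad\Lambda\sim\rho^{1/(2a)}\int_0^\infty\frac{dt}{1+t^{2a}}.$$
The first integral is $2a$ times the second, and equals $\pi/\sin(\pi/2a)$. This proves the asymptotics of $\rho$ and $\Lambda$.

Whenever $H_k=\rho k^{-2a}F_k$, (3.6) gives
$$\sum_{k>N}k(1+\lambda k)|H_k|\le\rho^{-7}\|F^{\rm out}\|,\qquad\|H\mathbf 1_{k>N/2}\|\le C\rho^{-7}\Big(\sup_{k>N/2}|F_k|+\lambda\|F^{\rm out}\|\Big).\tag{3.11}$$
Differentiating (3.3) at $z=1$ yields
$$\lambda'(U'+V')=s,\qquad\lambda'(U''+V'')=2U'V'.$$
The first identity gives $\|u\|\le C$. The bounds on $m$ and $\bar v$ then follow from (3.8) and (3.11). The two identities now give the moments of $u$. Also $\|r\|=1/\lambda'+\lambda m/\lambda'^2$.

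The generating series $\bar V$ of $\bar v$ satisfies
$$1-V(z)=\lambda'+(1-z)\bar V(z).\tag{3.12}$$
So (3.10) reads $\bar v*\nabla u^{\rm out}=e-\lambda'u^{\rm out}$. The splitting rule and (3.11) give $\|e\|=O(\lambda)$ and $\|e\mathbf 1_{k>2N}\|=O(\lambda\rho^{-7})$. Inverting $\bar v$ by a Neumann series proves (3.9). ∎

### 3.4 Evaluating the response function: proof of Theorem 2.5

Put $\ell=1/(\lambda\Lambda\rho)$. We parametrize $\mu$ by $\zeta$ as follows:
$$\begin{aligned}&a<1:&&\mu=\zeta\ell^{a-1},&&\zeta_*=\nu^{-1}\Gamma(1+\nu)^{1/\nu}e^{i\pi/\nu};\\&a=1:&&\mu=\big(\log(\Lambda\rho/2)+\zeta\big)/L,&&\zeta_*=i\pi.\end{aligned}$$
The variable $\zeta$ ranges over a fixed small closed disc centered at $\zeta_*$. If $a<1$, then $\nu>2$, and we take the disc inside $\{\Re\zeta>0\}$. All estimates below are uniform on this disc. In both cases,
$$\Re\mu>0,\qquad|\mu|\sum_{k\le N}k^{-a}\to0,\qquad|\mu|\le C\rho\lambda^{1-a}.\tag{3.13}$$

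In Steps 1 to 3, $x$ is any solution of (2.3) satisfying (2.4)(a). Thus $\bar q_0=0$ and $q=-\nabla\bar q$. We set
$$\Xi=|b|+|\theta|+\|\bar q\|.$$

**Step 1. Small clusters.** Write $x_k=P_k\phi_k$, so that $q_k=\varepsilon_kP_{k-1}(\phi_k-bg_k)$. In particular,
$$\phi_1=(bv_1-\bar q_1)/\varepsilon_1=O(\Xi).\tag{3.14}$$
Dividing (2.3) by $P_{k-1}$ gives
$$\begin{aligned}\big(1+\mu k^{-a}(1-\varepsilon_k)\big)\phi_k={}&(v*\phi)_k+(g*q)_k+\theta\varepsilon_kg_k\\&+\sum_{i+j=k}W_{ij}\big(\phi_ig_j+g_i(\phi_j-bg_j)\big).\end{aligned}\tag{3.15}$$
We sum this over $2\le k\le n$, where $n\le N$. By (3.12),
$$\sum_{k\le n}(\phi-v*\phi)_k=(\bar v*\phi)_n+\lambda'\sum_{k\le n}\phi_k,$$
and $\sum_{k\le n}(g*q)_k=-(g*\bar q)_n$. Put $\phi_n^*=\max_{k\le n}|\phi_k|$. Lemmas 3.3 and 3.4 and (3.13) give
$$\phi_n=\theta\sum_{k\le n}\varepsilon_kg_k+O(\Xi)+o(1)\phi_n^*+O\Big(\sum_{k<n}k^{-2a}\phi_k^*\Big).\tag{3.16}$$
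By the discrete Gronwall lemma, $\phi_n^*\le C\Xi\,(n\wedge\Lambda)$. Together with (3.6) and (3.7), this yields
$$|x_1|+|q_2|\le\frac{C\Xi}\rho,\qquad\sum_{k=2}^Nk|x_k|+\sum_{k=3}^Nk|q_k|\le\frac{C\Xi}{\rho^2},\qquad\max_{N/2<k\le N}|x_k|\le C\lambda\Lambda\Xi.\tag{3.17}$$

The same summation applied to (3.5) gives $g_k=g_N+O(k^{1-2a})+o(1)$, uniformly for $k\le N$. Since $\Lambda\to\infty$,
$$\sum_{k\le N}\varepsilon_kg_k=g_N\Lambda+o(\Lambda),\qquad\sum_kk^{-2a}(k\wedge\Lambda)=o(\Lambda).$$
Take $n=N$ in (3.16) and multiply by $P_N$. As $u_N\sim\lambda$, we obtain
$$x_N=\theta\lambda\Lambda+o(\lambda\Lambda\Xi).\tag{3.18}$$

**Step 2. The source of large clusters.** Equation (2.3) gives
$$(1+\mu k^{-a}+\rho k^{-2a})x_k^{\rm out}-(v*x^{\rm out})_k=f_k,\tag{3.19}$$
where
$$f=u^{\rm out}*q+(x^{\rm in}*v)^{\rm out}+(u^{\rm in}*q)^{\rm out}+\theta v^{\rm out}.$$
Since $\Re\mu>0$, we have $|x^{\rm out}|\le r*|f|$. Hence
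$$\sup_k|x_k^{\rm out}|+\lambda\|x^{\rm out}\|\le C\|f\|.\tag{3.20}$$
We estimate the four parts of $f$ with the splitting rule, (3.11) and (3.17).

1. By (3.9), $u^{\rm out}*q=-\bar q*\nabla u^{\rm out}$ has norm $O(\lambda\Xi)$.
2. The second part is the sum of $v_1x_N\delta_{N+1}$, a sequence supported in $(N,2N]$ of norm $O(\lambda\Lambda\Xi/\rho)$, and a remainder of norm $O(\lambda\rho^{-7}\Xi)$.
3. The third part is a sequence supported in $(N,2N]$ of norm $O(\lambda\Xi)$, plus a remainder. By (3.11) and (3.20), the remainder has norm at most $C\rho^{-7}(\lambda\Lambda\Xi+\|f\|)$.
4. The fourth part has norm $O(\lambda\rho^{-7}\Xi)$.

Absorbing the term $C\rho^{-7}\|f\|$, we get $\|f\|\le C\lambda\Lambda\Xi$. Therefore
$$\sup_k|x^{\rm out}_k|\le C\lambda\Lambda\Xi,\qquad\|x^{\rm out}\|\le C\Lambda\Xi.\tag{3.21}$$
Now $\bar q=\sum_{j\ge2}q_j\mathbf 1_{[1,j-1]}$. So (3.11), (3.17) and (3.21) give
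$$\|\bar q-q_2\delta_1\|\le C\Xi/\rho^2,\qquad\|\bar q\|\le C\Xi/\rho,\qquad\Xi\le2(|b|+|\theta|).\tag{3.22}$$
Insert (3.9) and (3.22) into the first part of $f$, and (3.18) into the second. We find
$$f=\theta\lambda\Lambda\,\delta_{N+1}+q_2\lambda\,u^{\rm out}+f'+f'',\tag{3.23}$$
where $f'$ is supported in $(N,3N]$, $\|f'\|=o(\lambda\Lambda\Xi)$ and $\|f''\|=O(\lambda\rho^{-2}\Xi)$.

**Step 3. Transport of large clusters.** For $p\in\{0,1-a\}$ and $t\ge N$, put
$$\psi_p(t)=\frac1m\int_t^\infty\Big(\frac{t'}\ell\Big)^p\exp\Big(-\frac1m\int_t^{t'}(\lambda'+\mu\tau^{-a})\,d\tau\Big)dt'.$$
This function solves
$$(\lambda'+\mu t^{-a})\psi_p-m\psi_p'=(t/\ell)^p.\tag{3.24}$$

We start with rough bounds. Let $\varpi(t)=\lambda t+1/(\lambda t)$. We have $(\lambda\ell)^{-p}\le\rho$ and, by (3.13), $\lambda'+|\mu|t^{-a}\le C\rho(\lambda+1/t)$. The definition of $\psi_p$, equation (3.24) and its derivative give in turn
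$$|\psi_p|\le\frac{C\rho(1+\lambda t)}\lambda,\qquad|\psi_p'|\le C\rho^2\varpi,\qquad|\psi_p''|\le C\rho^3\Big(\lambda+\frac1t\Big)\varpi\le C\rho^{-5}\varpi.$$
Also $\varpi(k+j)\le(1+\lambda j)\varpi(k)$. Use the bound on $\psi_p''$ and (3.8) for $j\le N$, and the bound on $\psi_p'$ and (3.11) for $j>N$. For $k>N$, this yields
$$\sum_jv_j\big|\psi_p(k+j)-\psi_p(k)-j\psi_p'(k)\big|+\rho k^{-2a}|\psi_p(k)|\le C\rho^{-5}\varpi(k).$$
By (3.21), $\sum_k\varpi(k)|x_k^{\rm out}|\le CL\Lambda\Xi\le C\rho^2\Xi$. Multiplying (3.19) by $\psi_p(k)$ and summing, we obtain
$$\sum_{k>N}(k/\ell)^px_k=\sum_k\psi_p(k)f_k+O(\rho^{-3}\Xi).\tag{3.25}$$

Next we claim the sharper bounds
$$|\psi_p(t)|\le C(1+\lambda t)/\lambda,\qquad\sup_{[N,3N]}|\psi_p|\le C\ell,\tag{3.26}$$
and the limits
$$\psi_{1-a}(N+1)/\ell\to\Psi_0(\zeta),\qquad\lambda\sum_{k>N}u_k\psi_{1-a}(k)\to\Psi_\infty(\zeta).\tag{3.27}$$
Here $\Psi_0=\zeta^{-1}\Gamma(1+\nu)(\nu\zeta)^{-\nu}$ and $\Psi_\infty=\zeta^{-1}$ if $a<1$, while $\Psi_0=2e^{-\zeta}$ and $\Psi_\infty=1$ if $a=1$.

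*Case $a<1$.* Substitute $t'=\ell\xi_\tau$, where $\xi_\tau=((t/\ell)^{1-a}+\tau)^\nu$. Then
$$\psi_p(t)=\frac{\nu\ell}m\int_0^\infty\xi_\tau^{\,p+a}\exp\Big(-\frac{\lambda'\ell(\xi_\tau-\xi_0)+\nu\zeta\tau}m\Big)d\tau.$$
Thus $|\psi_p(t)|\le C(\ell+t)$, which gives (3.26). Since $N/\ell\to0$ and $\lambda\ell\to0$, dominated convergence gives
$$\psi_{1-a}(N+1)/\ell\to\nu\int_0^\infty\tau^\nu e^{-\nu\zeta\tau}d\tau=\Psi_0(\zeta).$$
It also gives $\lambda\psi_{1-a}(t)-\lambda t/\zeta\to0$, uniformly for $\lambda t$ in compact subsets of $(0,\infty)$.

*Case $a=1$.* Here $p=0$ and
$$\psi_0(t)=\frac1{\lambda'}\int_0^\infty e^{-\tau}\Big(1+\frac{m\tau}{\lambda't}\Big)^{-\mu/m}d\tau.$$
So $|\psi_0|\le1/\lambda'$. As $\mu\to0$, we have $\lambda\psi_0(t)\to1$, uniformly for $\lambda t$ in compact subsets of $(0,\infty)$. Uniformly on $[N,3N]$,
$$\psi_0(t)\sim\frac{(\lambda't)^{\mu/m}}{\lambda'}\sim\lambda^{\mu-1}=2\ell e^{-\zeta},$$
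because $\mu\log N\to0$ and $\mu L/\rho\to0$.

In both cases, the second limit in (3.27) follows from Lemma 3.4. Indeed, the indices with $\lambda k<\eta$ contribute $O(\eta)$ because $u_k^{\rm out}\le C\lambda$. Those with $\lambda k>1/\eta$ contribute $O(\eta)$ by the second moment bound. Finally, $\sum u_k^{\rm out}\to1$ and $\lambda\sum ku^{\rm out}_k\to1$.

**Step 4. Conclusion.** Recall that $\lambda\Lambda\ell=1/\rho$. Take $p=0$ in (3.25), and use (3.17), (3.22), (3.23) and (3.26):
$$\Big|\sum_kx_k\Big|\le\frac C\rho(|b|+|\theta|).$$
Now impose (2.4)(b) as well. If $\theta=0$, then $b=0$, so $\Xi=0$ and $x_1=0$. Conditions (a) and (b) therefore form an invertible linear system for $(x_1,b)$. For $\theta=1$, it has a unique solution, holomorphic in $\zeta$, and $b\to1$.

For this solution, (3.14) and (3.22) give $\phi_1\to1$. Since $g_2\to1$, equation (3.15) at $k=2$ gives $\phi_2\to2$. Hence $\rho x_1\to1$ and $\rho q_2\to1$.

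Define the response function
$$\Delta_\lambda(\zeta)=\rho\sum_{k\ge1}(k/\ell)^{1-a}x_k.$$
By (3.17), the contribution of $k\le N$ tends to $0$ if $a<1$, and to $1$ if $a=1$. By (3.23) and (3.25)–(3.27), the contribution of $k>N$ tends to $\Psi_0+\Psi_\infty$. Thus, uniformly on the disc,
$$\Delta_\lambda(\zeta)\longrightarrow\begin{cases}\zeta^{-1}\big(1+\Gamma(1+\nu)(\nu\zeta)^{-\nu}\big),&a<1,\\[2pt]2(1+e^{-\zeta}),&a=1.\end{cases}$$
The limit has a simple zero at $\zeta_*$. By Hurwitz's theorem, $\Delta_\lambda$ has a zero tending to $\zeta_*$. There all three conditions (2.4) hold, so
$$\sigma_\lambda=(1+\lambda)B\mu=n_1^*\mu/v_1$$
is an eigenvalue. Since $v_1=1+O(1/\rho)$, Lemma 3.4 gives the stated asymptotics. ∎

### 3.5 Proof of Theorem 2.6

We first record a resolvent estimate. For $\Re\sigma\ge0$, (3.1) at $n=n^*$ gives
$$\|G(\sigma+D)^{-1}\|_{X_0\to X_0}\le\frac1{1+\lambda}+\frac{\beta(n^*)}{\max(|\sigma|,(1+\lambda)B)}.\tag{3.28}$$
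Hence, for $\Re\sigma\ge0$ and $|\sigma|$ large, $\sigma-\mathcal L_\lambda:Y_0\to X_0$ is invertible, with
$$|\sigma||h|_0+|h|_1\le C|(\sigma-\mathcal L_\lambda)h|_0.\tag{3.29}$$
The embedding $Y_0\subset X_0$ is compact. So $\mathcal L_\lambda$ has compact resolvent and generates an analytic semigroup, and $\mathcal T=D\Phi_1(n^*)=e^{\mathcal L_\lambda}$ is compact.

We now use the classical argument that the stable set of an unstable equilibrium is meagre (compare [10]). By Theorem 2.5, $X_0=E_u\oplus E_s$, where $E_u\ne0$ corresponds to the spectrum of $\mathcal T$ outside the closed unit disc. Choose $\eta>0$ and an equivalent norm $|h|=\max(|h_u|,|h_s|)$ such that
$$|\mathcal Th_u|\ge(1+3\eta)|h_u|,\qquad|\mathcal Th_s|\le(1+\eta)|h_s|.$$
Let $\mathcal B$ be a closed ball around $n^*$ on which $D\Phi_1-\mathcal T$ has norm at most $\eta$, and let $\mathcal C=\{|h_s|<|h_u|\}$.

If two points of $\mathcal B$ differ by $h\in\mathcal C$, their images differ by a vector of $\mathcal C$ of norm at least $(1+2\eta)|h|$. Their orbits under $\Phi_1$ therefore cannot both stay in $\mathcal B$.

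For $j\ge1$, consider the closed set
$$F_j=\{n\in\mathcal P:\ \Phi_i(n)\in\mathcal B\text{ for all integers }i\ge j\}.$$
Suppose that $F_j$ contains a nonempty open subset $O$ of $\mathcal P$. Choose $n\in O$ with positive coordinates, and $t_0>0$ with $n'=\Phi_{t_0}(n)\in O$. By (3.2), $n'$ has positive coordinates. By Lemma 3.2, some finitely supported $h\in X_0$ satisfies $D\Phi_j(n')h\in\mathcal C$. For small $\epsilon>0$, we then have
$$n'+\epsilon h\in O,\qquad\Phi_j(n'+\epsilon h)-\Phi_j(n')\in\mathcal C,$$
a contradiction. By Baire's theorem, $\mathcal P\setminus\bigcup_jF_j$ is a dense $G_\delta$. Every solution starting in this set is outside $\mathcal B$ at arbitrarily large times.

Suppose that $(n_1,n_2,n_3)$ converges for such a solution. These three coordinates are then constant along the orbit of every limit point. Along that orbit, the equation for $k=1$ shows that $n_1>0$. The equations for $k=2,3$ show that $n_2,n_3>0$, and they determine $R_2$ and $R_3$, hence $M_a$ and $M_{-a}$.

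By compactness, $M_{\pm a}(n(t))$ converge to positive limits. Induction on $k$ in (1.1) shows that every $n_k(t)$ converges. So $n(t)$ converges in $X$ to a fixed point of the semiflow, which must be $n^*$. This is again a contradiction. ∎

### 3.6 Proof of Theorem 2.7

We use the principle that a change in the number of unstable eigenvalues forces a Hopf bifurcation, even without simplicity or nonresonance. It is due to Chow, Mallet-Paret and Yorke [6] and to Ize [11]. We include a proof adapted to our setting.

**Step 1. A crossing.** By Proposition 2.3 and compactness of the resolvent, $\mathcal L_\lambda$ is invertible for every $\lambda$. The implicit function theorem continues $n^*$ analytically in $Y$. The continuation has $n_1,M_a,M_{-a}>0$, so it is positive by induction on $k$, and it equals $n^*$ by uniqueness. Thus $\lambda\mapsto\mathcal L_\lambda$ is analytic, and (3.29) holds locally uniformly in $\lambda$.

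The stationary equation for $k=1$ gives $\lambda B|n^*|_1\le R_1n_1^*\le2B$. As $\lambda\to\infty$, it follows that $\beta(n^*)$ is bounded and $B\to1$. By (3.28), there is then no spectrum in $\{\Re\sigma\ge0\}$.

Let $\Sigma$ be the set of $\lambda$ for which $\sigma$ and $-\sigma$ are both eigenvalues, for some $\sigma$. By (3.29), such $\sigma$ are locally bounded. Hence $\Sigma$ is locally the zero set of the analytic function $\prod_{i,j}(\sigma_i+\sigma_j)$, where the product runs over the eigenvalues inside a suitable large circle. As $\Sigma$ contains no large $\lambda$, it is discrete.

Let $\lambda_*$ be the supremum of the $\lambda$ for which there is an eigenvalue with positive real part. Then $\lambda_0\le\lambda_*<\infty$. For $\lambda\ne\lambda_*$ near $\lambda_*$, there are no imaginary eigenvalues, and unstable eigenvalues exist exactly when $\lambda<\lambda_*$. As $\lambda\uparrow\lambda_*$, they accumulate at finitely many nonzero imaginary points. Let $i\omega_*$, with $\omega_*>0$, be the highest of these points.

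**Step 2. Reduction.** Consider real periodic functions $h=\sum_{j\in\mathbb Z}\hat h_je^{ijt}$. Let $\mathbb W_0$ and $\mathbb W_1$ have the norms $\sum|\hat h_j|_0$ and $\sum(|j||\hat h_j|_0+|\hat h_j|_1)$. The map
$$(\omega,\lambda,h)\mapsto\omega\dot h-\mathcal L_\lambda h-\mathcal Q(h,h)$$
is analytic from $(0,\infty)^2\times\mathbb W_1$ to $\mathbb W_0$, and commutes with time shifts.

Let $E_j$ be the generalized eigenspace of $\mathcal L_{\lambda_*}$ at $ij\omega_*$. It is trivial for $j=0$ and for large $|j|$. By (3.29), $\omega_*\partial_t-\mathcal L_{\lambda_*}$ is invertible on the spectral complement of the modes $E_je^{ijt}$. The Lyapunov–Schmidt method reduces the search for small zeros to an equation
$$\mathcal F(\omega,\lambda,\xi)=\big(S_j(ij\omega,\lambda)\xi_j\big)_{j\ge1}+O(|\xi|^2)=0,\qquad\xi\in E=\bigoplus_{j\ge1}E_j .$$
The map $\mathcal F$ commutes with the rotations $\xi_j\mapsto e^{ij\vartheta}\xi_j$. The Schur complement $S_j(\sigma,\lambda)$ is holomorphic in $\sigma$ near $ij\omega_*$, and is singular exactly at the eigenvalues of $\mathcal L_\lambda$.

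Let $\mathcal R=\{|\omega-\omega_*|\le\delta,\ |\lambda-\lambda_*|\le\eta\}$. Choose $\delta$ small, and then $\eta$ so small that no eigenvalue meets the relevant circles $|\sigma-ij\omega_*|=j\delta$. Then $\det S_j(ij\omega,\lambda)$ does not vanish on $\partial\mathcal R$.

By the argument principle, its winding number along $\partial\mathcal R$ is, up to sign, the difference between the numbers of zeros of $\det S_j(\cdot,\lambda_*\pm\eta)$ in the right half-disc. By the choice of $\omega_*$, this is an integer $d\ne0$ for $j=1$, and it is zero for $j\ge2$.

**Step 3. A nontrivial zero.** Choose complex coordinates on $E$, with rotation weights $j_1=1,j_2,\dots,j_J$. For small $\epsilon>0$ and $z$ in the unit sphere of $\mathbb C^J$, consider
$$\epsilon^{-1}\mathcal F\big(\omega,\lambda,\epsilon(z_1^{j_1},\dots,z_J^{j_J})\big).$$
By equivariance, this is a section of a complex vector bundle of rank $J$ over $\mathcal R\times\mathbb{CP}^{J-1}$. The base is a compact oriented manifold with boundary, of real dimension $2J$.

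Identify $\mathcal R$ with the disc $\{|p|\le1\}$, oriented so that $d>0$. On the boundary, the section is homotopic through nonvanishing sections to its linear part. Loops of invertible complex matrices are classified by the winding number of the determinant. So the section is further homotopic on the boundary to
$$(p^dz_1,\ z_2^{j_2},\ \dots,\ z_J^{j_J}).$$
This last section has exactly one zero, of index $d\,j_2\cdots j_J\ne0$. The relative Euler number is therefore nonzero, and the original section has a zero.

We obtain a nonconstant periodic path $n^*+h(\omega t)$ solving (1.1), with $(\omega,\lambda)\in\mathcal R$ and $h=O(\epsilon)$ in $\mathbb W_1$. Along it, $n_1$, $M_a$ and $M_{-a}$ are positive. By induction, each $n_k$ with $k\ge2$ is a periodic solution of a scalar linear equation with positive damping and positive forcing. Hence $n_k>0$. Letting $\delta,\eta,\epsilon\to0$ completes the proof. ∎

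## 4 Appendix: heuristic derivation of the limiting spectral equation

This appendix is informal and is not used in the proofs. Let $a<1$, and choose units in which $n_1^*=1$.

A small cluster of size $k$ gains a monomer at rate $k^a$, and is swallowed by a large cluster at rate $\rho k^{-a}$. It becomes large with probability about $P_\infty\asymp\lambda$, and the resulting flux of new large clusters is $\rho\lambda$. A relative excess $\theta(t)$ of monomers multiplies this flux by $1+\Lambda\theta(t)$.

An escaped cluster grows according to $\dot k=k^a$. At age $t$, it therefore contributes $(t/\nu)^{\nu-1}$ to $M_a$. The balance of monomers keeps $M_a$ close to $\lambda M_{1+a}$, which hardly changes on the relevant time scale. Any extra contribution of young clusters to $M_a$ must then be offset by a deficit of monomers:
$$\theta(t)=\int_0^\infty\Theta(t')\,\theta(t-t')\,dt',\qquad\Theta(t)=-\lambda\Lambda\rho\,(t/\nu)^{\nu-1}.$$
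A mode $e^{\mu t}$ solves this equation when
$$\widehat\Theta(\mu)=-\lambda\Lambda\rho\,\Gamma(1+\nu)(\nu\mu)^{-\nu}=1.$$
This has the form of the spectral condition in [8], and its root of argument $\pi/\nu$ is the one found in Section 3.4.
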